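# Borel summation of the 't Hooft expansion in quartic matrix models and lattice matrix field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 1/N expansion of matrix models whose quartic interaction is a sum of squares, at small 't Hooft coupling. The class includes massive Yang–Mills matrix models and massive matrix φ⁴ theory on ℤᵈ. We prove, uniformly in the volume, that the Borel transform of the genus expansion has no singularities outside a narrow double cone around the real axis. Its truncated Laplace integral reproduces the free energy and the cumulants at finite N up to an error exp(−cN²). For the quartic one-matrix models we prove Borel summability in the classical sense, and the Borel sum equals the matrix integral for every N ≥ 1.

## 1. Introduction

### 1.1 Previous results

For vector models, Borel summability in 1/N was proved by Fröhlich–Mardin–Rivasseau and Billionnet–Renouard [2]. Ferdinand, Gurau, Perez-Sanchez and Vignes-Tourneret [1] proved it for the cumulants of the quartic vector model. They single out matrices as the open case: they lack a representation in which N is just a parameter, so even continuation in 1/N is a problem.

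The best results I know for matrices are the following.

- The genus expansion is asymptotic for one-matrix models and for perturbative convex multi-matrix models [3].
- Gurau and Krajewski [4] bound its remainders in the complex quartic model. They prove Borel summability in the coupling, but not in 1/N.
- Borot, Eynard and Giacchetto [5] prove (2g)! bounds for models governed by topological recursion. This gives a Borel transform near the origin.
- Alameddine, Laub and Marchal [6], following Kamimoto–Koike and Nikolaev, prove directional summability for the series attached to the six Painlevé equations. They leave aside the identification with matrix integrals.

Reconstruction of finite-N integrals from transseries is studied formally and numerically in [7]. I know of no earlier theorem that continues the Borel transform of the genus expansion of a non-integrable matrix model.

### 1.2 The models

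Let $\Lambda\subset\mathbb Z^d$ be finite; a single point is allowed. Let $I$ be a set of fields and $J$ a set of interactions, each located at a site of $\Lambda$, with at most $q$ of each per site. We are given:

- a real positive definite matrix $\Gamma$ on $I$, with $|\Gamma_{ij}|\le C_0e^{-\operatorname{dist}(i,j)/C_0}$;
- for each $a\in J$, a Hermitian matrix $A^a$ on $I$, with $|A^a_{ij}|\le C_0$, whose entry $A^a_{ij}$ vanishes unless $i$ and $j$ are within distance $C_0$ of $a$.

Let $\mu$ be the centred Gaussian law of Hermitian $N\times N$ matrices $(X_i)_{i\in I}$ with $\mathbb E[\operatorname{tr}(PX_i)\operatorname{tr}(QX_j)]=\Gamma_{ij}\operatorname{tr}(PQ)$. The model is the probability measure $Z^{-1}e^{-\hbar V}d\mu$, where

$$V=\frac12\sum_{a\in J}\operatorname{tr}Q_a^2,\qquad Q_a=\sum_{i,j}A^a_{ij}X_iX_j,\qquad \hbar=\frac\lambda N .$$

Here are four examples.

1. The Hermitian quartic model, with weight $\exp(-\frac12\operatorname{tr}X^2-\frac\hbar4\operatorname{tr}X^4)$.
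2. The complex model of [4], with weight $\exp(-\frac12\operatorname{tr}M^*M-\frac\hbar4\operatorname{tr}(M^*M)^2)$ and $M=X_1+iX_2$.
3. Massive Yang–Mills matrix models, where the $Q_a$ are the commutators $i[X_j,X_l]$.
4. Lattice versions of these in any dimension, with $\Gamma$ the restriction of $(-\Delta+m^2)^{-1}$, for any $m>0$.

Let $O_1,\dots,O_k$ be traces of nonconstant monomials in the $X_i$, of total degree $2\nu$, and let $\kappa(N,\hbar)$ be their joint cumulant. (Cumulants of odd total degree vanish.) For $k=0$ put $\nu=0$ and $\kappa=|\Lambda|^{-1}\log Z$. Set

$$\beta=\nu+2,\qquad \Phi_N(\lambda)=\hbar^\beta\kappa(N,\hbar).$$

Up to the factor $\lambda^\beta$, this is $N^{-2}$ times the cumulant in the usual variables $X_i/\sqrt N$.

The perturbation series $\kappa\sim\sum_vP_v(N)\hbar^v$ is a sum over connected ribbon graphs. A graph of genus $\gamma$ with $v$ interaction vertices has $f=v+\beta-k-2\gamma$ faces. It contributes a multiple of $N^f\hbar^{v+\beta}=\lambda^f\hbar^{k+2\gamma}$ to $\Phi_N$. This defines the genus expansion and its Borel transform as formal series:

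$$\widehat\Phi=\sum_{\gamma\ge0}F_\gamma(\lambda)\,\hbar^{k+2\gamma},\qquad B(\lambda,\zeta)=\sum_{\gamma\ge0}F_\gamma(\lambda)\frac{\zeta^{k+2\gamma}}{(k+2\gamma)!}.$$

At fixed $\lambda$, the series $\widehat\Phi$ is the 1/N expansion.

### 1.3 Results

Fix $0<\delta<\pi/4$ and put $\Sigma_\delta=\{\zeta:\delta<|\arg\zeta|<\pi-\delta\}$. Unless stated otherwise, positive constants $c,C,\lambda_0$ depend only on $\delta,d,q,C_0,k,\nu$. In particular they do not depend on $N$ or $\Lambda$.

**Theorem A.** *For every model above:*

*(a) $B$ converges near the origin and extends holomorphically to $|\lambda|<\lambda_0$, $\zeta\in\{|\zeta|<c\}\cup\Sigma_\delta$. There $|B(\lambda,\zeta)|\le Ce^{C|\zeta|^2}$.*

*(b) For $0<\lambda<\lambda_0$, every integer $N\ge1$, $\delta<|\theta|<\frac\pi2-\delta$ and $0\le R\le c/\hbar$,*

$$\Big|\Phi_N(\lambda)-\frac1\hbar\int_0^{Re^{i\theta}}e^{-\zeta/\hbar}B(\lambda,\zeta)\,d\zeta\Big|\le Ce^{-cR/\hbar}.$$

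*For $R=c/\hbar$ the error is at most $C\exp(-c^2N^2/\lambda^2)$.*

Thus the resummed genus expansion needs no instanton correction of size $e^{-AN}$, for any $A$. The theorem passes to infinite volume (§6.4).

**Theorem B.** *Let $\kappa$ be the free energy of Example 1 or 2, or any cumulant of the traces $\operatorname{tr}(M^*M)^j$ in Example 2. Then $|B(\lambda,\zeta)|\le Ce^{C|\zeta|}$ for $|\lambda|<\lambda_0$ and $\zeta\in\Sigma_\delta$. For $\lambda,N,\theta$ as in Theorem A(b),*

$$\Phi_N(\lambda)=\frac1\hbar\int_0^{\infty e^{i\theta}}e^{-\zeta/\hbar}B(\lambda,\zeta)\,d\zeta .$$

The right side is an analytic continuation in $1/N$. Theorem B therefore answers the question raised in [1], for the free energy and the invariant observables.

**Limits of the results.** Theorem A gives Gaussian rather than exponential growth, which is why the Laplace integral is truncated. I do not know whether exponential growth holds for all these models. Lee [8] argues that Gaussian growth does occur in some large N theories.

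The real directions must be excluded from (a). For the free energy of Example 1,

$$\partial_\lambda B(0,\zeta)=-\sum_{\gamma\ge1}\frac{a_\gamma\,\zeta^{2\gamma}}{4(2\gamma-1)(2\gamma)!},\qquad a_\gamma=\frac{(4\gamma-2)!}{2^{2\gamma-1}\gamma!\,(\gamma-1)!},$$

where $a_\gamma$ counts rooted one-face 4-valent maps [9]. By Pringsheim's theorem this series is singular at $\zeta=\pm1/4$.

### 1.4 Method

Everything in Theorem A follows from growth estimates for one entire function,

$$H(N,s)=\sum_{v\ge0}P_v(N)\frac{s^{2v+2\beta}}{(2v+2\beta)!}.$$

**Proposition 1.**

1. *For all $N,s\in\mathbb C$, the absolute values of the monomials of $H$ sum to at most $C\exp(C|s|\sqrt{|N|}+C|s|^2)$.*
2. *For integers $N\ge1$ and $s>0$, $\;|H(N,s)|\le C\exp(Cs\sqrt N)$.*
3. *For all $N\in\mathbb C$ and $s^2\in i\mathbb R$, $\;|H(N,s)|\le C\exp(C|s|\sqrt{|N|}+C|s|^{4/3})$.*

The main estimate is (3). We express the $N$-derivatives of $H$ at every integer through supermatrix models [10]. We bound those models using the loop vertex expansion [11] and a dimension-free inequality for Fresnel integrals. Then we interpolate in $N$. The use of Markov's inequality was suggested by the polynomial method of [12].

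We also use two classical theorems, valid for functions with values in a Banach space [13]. An asymptotic expansion in $\hbar$ is *Gevrey* if its remainder of order $n$ is at most $C^{n+1}n!\,|\hbar|^n$ on each closed subsector.

- **Watson's theorem.** A holomorphic function with a Gevrey expansion on $|\arg\hbar-\theta_0|<\frac\pi2+\eta$ is determined by that expansion. The Borel transform is holomorphic on $|\arg\zeta-\theta_0|<\eta$, with exponential growth on closed subsectors. Its Laplace integrals recover the function for small $\hbar$.
- **The Ramis–Sibuya theorem.** Suppose bounded holomorphic functions on sectors covering a punctured disc differ by $O(e^{-c/|\hbar|})$ on the overlaps. Then they have a common Gevrey expansion.

## 2. Face weights and graph counting

Assume $k\ge1$ until the end of §5, and write $\langle s\rangle=2+|s|$.

For a bounded sequence $p=(p_\ell)_{\ell\ge1}$, define $P_v(p)$ by giving each face of length $\ell$ the weight $p_\ell$ instead of $N$. The face lengths of a graph sum to $4v+2\nu$. Put

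$$G(p,s)=\sum_{v\ge0}P_v(p)\frac{s^{2v+\nu}}{(2v+\nu)!}.$$

We write $G(N,s)$ when every $p_\ell$ equals $N$. Then $H$ is obtained from $G(N,\cdot)$ by integrating $\nu+4$ times from $0$.

Let $z=1+\lceil\|p\|_\infty\rceil$. The absolute values of the contributions to $P_v(p)$ sum to at most

$$C^{v+1}(z+v)^{v+\beta-k}.\tag{1}$$

To see this, label the interaction vertices, which gives a weight $1/v!$, and choose a spanning tree. By Cayley's formula there are at most $C^{v+1}v!$ choices, half-edges included. Summing the indices in $I$ and $J$ along the tree costs $C^{v+1}$.

Contracting the tree preserves the faces and leaves one vertex with $2n$ half-edges, where $n=v+\beta-k-1$. The sum of $z^{\#\text{faces}}$ over their pairings is $\mathbb E\operatorname{tr}Y^{2n}$, for a $z\times z$ GUE matrix $Y$ with entries of variance one. The standard bound

$$\mathbb P(\|Y\|>C\sqrt z+t)\le2e^{-t^2/2}\tag{2}$$

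gives $\mathbb E\operatorname{tr}Y^{2n}\le zC^n(z+n)^n$. This proves (1).

Summing (1), with $(z+v)^v\le2^v(z^v+v^v)$, gives Proposition 1(1) and

$$|G(p,s)|\le\exp(C\langle s\rangle\sqrt z+C|s|^2).\tag{3}$$

**Truncation.** Let $J_\rho$ be the set of interactions within distance $\rho$ of the fields occurring in the observables. Let $G^\rho$ be the part of $G$ with $v\le\rho$ and all interactions in $J_\rho$.

In the count above, an interaction outside $J_\rho$ yields an extra factor $e^{-c\rho}$ from the decay of $\Gamma$ along the tree. If $v>\rho$, we may insert $2^{v-\rho}\ge1$. So the omitted terms obey (3) with an extra factor $e^{-c\rho}$. From now on take $\rho=\lceil C_1\langle s\rangle^2\rceil$ with $C_1$ large. Then

$$|G(p,s)-G^\rho(p,s)|\le\exp(C\langle s\rangle\sqrt z).\tag{4}$$

The same estimate holds for the model with $J$ replaced by $J_\rho$, which has the same $G^\rho$.

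## 3. Three lemmas

The first lemma replaces the obvious bound $\mathbb Ee^{\varphi}$ by $e^{\mathbb E\varphi}$. It is related in spirit to complex hypercontractivity [14].

**Lemma 2 (Fresnel inequality).** *Let $\varphi$ be a seminorm on $\mathbb R^n$, and let $f$ be entire on $\mathbb C^n$ with $|f(x+iy)|\le e^{\varphi(y)}$. Let $\Omega=\operatorname{diag}(\omega_j)$ with $\omega_j^2\in i\mathbb R\setminus\{0\}$. For a standard Gaussian vector $\xi$,*

$$|\mathbb Ef(\Omega\xi)|\le\exp\mathbb E\varphi\big((\operatorname{Im}\Omega)\xi\big).$$

*Proof.* For $0\le\tau\le1$ and $z=x+iy$ put

$$F(\tau,z)=\mathbb Ef(z+\sqrt\tau\,\Omega\xi),\qquad u(\tau,y)=\mathbb E\varphi\big(y+\sqrt\tau(\operatorname{Im}\Omega)\xi\big).$$

For $\tau>0$ both are smooth, and

$$\partial_\tau F=\tfrac12\sum_j\omega_j^2\partial_j^2F,\qquad \partial_\tau u=\tfrac12\sum_j(\operatorname{Im}\omega_j)^2\partial_j^2u.$$

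Moreover $u$ is uniformly Lipschitz in $y$, $u\ge\varphi$ by convexity, and $|F|e^{-\varphi(y)}$ is bounded. For $\varepsilon,\eta>0$ consider

$$\psi=\log|F|-u-\varepsilon\sqrt{1+|z|^2}-\eta\tau .$$

It is upper semicontinuous, negative at $\tau=0$, and tends to $-\infty$ as $|z|\to\infty$. Suppose it is positive somewhere. Then it attains its maximum at a point with $\tau>0$ and $F\ne0$.

At that point the first-order conditions give $\operatorname{Re}\partial_j\log F=O(\varepsilon)$ and $\operatorname{Im}\partial_j\log F=O(1)$. Since $\omega_j^2$ is imaginary,

$$\operatorname{Re}\big[\omega_j^2(\partial_j\log F)^2\big]=O(\varepsilon).$$

The second-order condition along the real line $z+t\omega_je_j$ gives

$$\operatorname{Re}\big[\omega_j^2\partial_j^2\log F\big]\le(\operatorname{Im}\omega_j)^2\partial_j^2u+O(\varepsilon).$$

Adding these over $j$ yields $0\le\partial_\tau\psi\le O(\varepsilon)-\eta$. This is false when $\varepsilon$ is small compared with $\eta$, so then $\psi\le0$. Let $\varepsilon\to0$ and then $\eta\to0$ at the point $(\tau,z)=(1,0)$. ∎

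**Lemma 3 (interpolation).** *Let $a>0$ and let $j\ge2$ be an integer with $j^{3/2}\ge6a$. Suppose a polynomial $g$ satisfies $|g^{(l)}(m)|\le e^{a\sqrt{j+|m|}}$ for all $m\in\mathbb Z$ and $0\le l\le j$. Then $|g(z)|\le4e^{3a\sqrt{j+|z|}}$ on $\mathbb C$.*

*Proof.* Put $\omega(z)=2a\operatorname{Re}\sqrt{j+|\operatorname{Im}z|-i\operatorname{Re}z}$. It has Lipschitz constant $b=a/\sqrt j$, and

$$a\sqrt{j+|z|}\le\omega(z)\le2a\sqrt{j+|z|}.$$

Let $M=\sup_{\mathbb R}|g|e^{-\omega}<\infty$. The maximum principle for $g(z)e^{-2a\sqrt{j\mp iz}}$ in the two half-planes gives $|g|\le Me^\omega$ on $\mathbb C$.

For real $x$, expand $g$ at the nearest integer $m$. Use the hypothesis up to order $j$, and Cauchy's estimate on a circle of radius one for higher orders:

$$|g(x)|\le e^{\omega(m)}\big(2+2^{-j}Me^b\big).$$

Hence $M\le2e^b+2^{-j}e^{2b}M$. Since $2b\le j/3$ and $j\ge2$, the coefficient of $M$ on the right is at most $1/2$. Thus $M\le4e^b$. ∎

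**Lemma 4.** *Let $c_{ij}$, $i\le m$, $j\le n$, be fermionic annihilation operators for orthonormal modes. The operator matrix $T=(c_{ij})$ has norm at most $\sqrt{m+n}$.*

*Proof.* The operators $E_{jl}=\sum_ic_{ij}^*c_{il}$ represent $\mathfrak{gl}_n$ on the Fock space $\mathcal F$. The highest weights $\mu$ that occur satisfy $0\le\mu_l\le m$. On $(\mathbb C^n)^*\otimes\mathcal F$,

$$T^*T=\sum_{j,l} e_{jl}\otimes E_{jl}=\tfrac12\big(n+\mathrm{Cas}_{\mathcal F}-\mathrm{Cas}_{(\mathbb C^n)^*\otimes\mathcal F}\big).$$

The Casimir eigenvalue for highest weight $\mu$ is $\sum_l\mu_l(\mu_l+n+1-2l)$. Tensoring with $(\mathbb C^n)^*$ produces highest weights $\mu-e_l$. On such a component $T^*T=\mu_l+n-l\le m+n$. ∎

## 4. The loop vertex expansion for supermatrices

**Proposition 5.** *Let $p_\ell=\sum_{i\le m}t_i^\ell-\sum_{j\le n}(t'_j)^\ell$, with all $t_i,t'_j\in[0,1]$ and $h=m+n\ge1$. For $s^2\in i\mathbb R$,*

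$$|G(p,s)|\le\exp\Big(C\langle s\rangle\sqrt{h+\log(2+|J|)}\Big).\tag{5}$$

*For real $s$ and integers $N\ge1$,*

$$|G(N,s)|\le\exp(C\langle s\rangle\sqrt N).\tag{6}$$

### Step 1. A formal identity for ordinary matrices

Let $D\ge0$ be a diagonal $N\times N$ matrix. Substitute $DX_iD$ for $X_i$ in $V$ and in the observables. This produces the face weights $p_\ell=\operatorname{tr}D^{2\ell}$.

Let $\mathfrak M=M_N(\mathbb C)$. The algebra $\mathfrak E=\mathfrak M\otimes\mathfrak M^{\rm op}$ acts on $\mathfrak M$ by $(P\otimes Q)X=PXQ$, with $\operatorname{Tr}(P\otimes Q)=\operatorname{tr}P\operatorname{tr}Q$. For $\sigma\in\mathfrak M^J$ define $L(\sigma)\in M_I(\mathfrak E)$ by

$$L(\sigma)_{ij}=\sum_a\big(A^a_{ji}\,D\sigma_aD\otimes D^2+A^a_{ij}\,D^2\otimes D\sigma_aD\big).$$

This operator is symmetric for the form $\langle X,X'\rangle=\sum_i\operatorname{tr}X_iX'_i$, and self-adjoint when $\sigma$ is Hermitian. It satisfies $\sum_a\operatorname{tr}\sigma_aQ_a=\frac12\langle X,L(\sigma)X\rangle$. Put $\widetilde L=\Gamma^{1/2}L\Gamma^{1/2}$.

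We work with formal power series in $g=\sqrt\hbar$. For independent GUE matrices $\sigma_a$ we have $e^{-\hbar V}=\mathbb E_\sigma\exp(ig\sum_a\operatorname{tr}\sigma_aQ_a)$. Integration over $X$ produces a factor $e^{S(\sigma)}$ and a Gaussian covariance $\mathcal R(\sigma)$:

$$S=-\tfrac12\operatorname{Tr}\log(1-ig\widetilde L),\qquad \mathcal R=\Gamma^{1/2}(1-ig\widetilde L)^{-1}\Gamma^{1/2}.$$

For $b\subset\{1,\dots,k\}$, let $O_b(\sigma)$ be the Gaussian cumulant of $(O_l)_{l\in b}$ with covariance $\mathcal R(\sigma)$. It is a sum of boundedly many Wick pairings, each multilinear in $\mathcal R$. Expanding the logarithm of the generating function gives

$$\kappa=\sum_\pi\sum_{j\ge0}\frac1{j!}\operatorname{cum}_\sigma\big((O_b)_{b\in\pi},\underbrace{S,\dots,S}_{j}\big),\tag{7}$$

where $\pi$ runs over the partitions of $\{1,\dots,k\}$.

The Brydges–Kennedy–Abdesselam–Rivasseau formula [15] states that, for polynomials $f_v$ of a standard Gaussian vector,

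$$\operatorname{cum}\big((f_v)_v\big)=\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}du\;\mathbb E_{W(u)}\Big[\prod_{vv'\in\mathcal T}\langle\nabla_v,\nabla_{v'}\rangle\prod_vf_v(\sigma^v)\Big].\tag{8}$$

The sum is over trees on the indices $v$. The copies $\sigma^v$ are jointly Gaussian, and their correlation matrix $W(u)$ is positive semidefinite with unit diagonal. It depends only on $\mathcal T$ and $u$.

Insert (8) in (7) and apply the Leibniz rule, using

$$\partial_\eta\mathcal R=ig\,\mathcal RL(\eta)\mathcal R,\qquad \partial_\eta S=\tfrac{ig}2\operatorname{Tr}(L(\eta)\mathcal R).$$

Each resulting *term* with $r$ tree edges has the form

$$(ig)^{2r}\mathcal A\big(\mathcal R(\sigma^{v_1}),\dots,\mathcal R(\sigma^{v_K})\big),\qquad K=\nu+2r,$$

with $\mathcal A$ multilinear. A vertex of degree $d_v\ge1$ produces at most $C^{d_v}(d_v-1)!$ terms. There are $(r-1)!/\prod(d_v-1)!$ trees with given degrees, and at most $4^r$ degree sequences. Since $j\ge r+1-k$, the terms with $r$ edges, counted with their weights $1/j!$, have total weight at most $C^{r+1}$.

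We evaluate $\mathcal A$ from the leaves inwards, after rooting the tree at an observable vertex. Define $L^\dagger:M_I(\mathfrak E)\to\mathfrak M^J$ by

$$\sum_a\operatorname{tr}\big(\eta_aL^\dagger(T)_a\big)=\operatorname{Tr}(L(\eta)T).$$

Each $L^\dagger(T)_a$ is a sum of boundedly many partial traces of entries $T_{ij}$, with factors of $D$ inserted.

Every non-root vertex passes its gradient, an element of $\mathfrak M^J$, to its parent. An $S$-vertex that receives $\eta_1,\dots,\eta_l$, in the order specified by the term, passes on

$$\tfrac12L^\dagger\big(\mathcal RL(\eta_1)\mathcal R\cdots L(\eta_l)\mathcal R\big).\tag{9}$$

At an observable vertex, chains of the same kind are inserted in the Wick pairing.

Each Taylor coefficient of a term is a linear combination of products of traces of words in $D$ and the $\sigma^v_a$. The coefficients do not depend on $N$ or $D$. Expectations are computed from the two Wick rules

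$$\mathbb E[\operatorname{tr}(P\sigma)\operatorname{tr}(Q\sigma)]=\operatorname{tr}(PQ),\qquad \mathbb E\operatorname{tr}(P\sigma Q\sigma)=\operatorname{tr}P\operatorname{tr}Q,\tag{10}$$

with a factor $W_{vv'}\delta_{aa'}$ for each contraction. So at each order in $g$, the expansion is an identity between polynomials in the numbers $\operatorname{tr}D^l$, $l\ge0$. These numbers satisfy no polynomial relation as $N$ and $D$ vary. The identity therefore holds for arbitrary values of them.

### Step 2. Supermatrices and their norms

Let $U=\mathbb C^{m|n}$ and $D=\operatorname{diag}(\sqrt{t_i}\mid\sqrt{t_j'})$, so that $\operatorname{str}D^{2\ell}=p_\ell$. A standard Gaussian supermatrix is

$$\sigma=\begin{pmatrix}Y&\psi\\ \chi&iY'\end{pmatrix}.$$

Here $Y,Y'$ are independent GUE matrices, and $\psi,\chi$ are Gaussian Grassmann matrices with $\mathbb E\chi_{ji}\psi_{i'j'}=\delta_{ii'}\delta_{jj'}$. It obeys (10) with $\operatorname{str}$ in place of $\operatorname{tr}$ [10]. Hence the expansion of Step 1, evaluated on supermatrices, computes $\sum_vP_v(p)g^{2v}$.

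Following [16], realise the Grassmann variables on a finite-dimensional Fock space $\mathcal F$ by

$$\psi_{ij}=c_{ij}+d_{ij}^*,\qquad \chi_{ji}=d_{ij}-c_{ij}^*,$$

where $c_{ij},d_{ij}$ are annihilation operators for distinct modes. The $\psi$'s and $\chi$'s all anticommute, and the vacuum state gives the required Gaussian expectation.

Correlated copies are obtained by applying $W^{1/2}$ to independent ones. The rows of $W^{1/2}$ are unit vectors, so each copy again has the displayed form. By Lemma 4, $\psi$, $\chi$ and their transposes have norm at most $2\sqrt h$.

Let $\mathcal G$ be the supercommutative algebra generated by all the Grassmann variables. Redefine

$$\mathfrak M=(\operatorname{End}U\otimes\mathcal G)_{\rm even},\qquad \mathfrak E=(\operatorname{End}U\otimes(\operatorname{End}U)^{\rm op}\otimes\mathcal G)_{\rm even}.$$

Tensor products and contractions follow the usual sign rule. The algebra $M_I(\mathfrak E)$ acts on the Hilbert space $\mathbb C^I\otimes U\otimes U^*\otimes\mathcal F$.

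Let $T\mapsto T^\iota$ transpose the indices in $I$ and exchange the two $\operatorname{End}U$ factors. Since $\mathcal G$ is supercommutative, this is an anti-automorphism. Thus

$$\|T\|=\max(\|T\|_{\rm op},\|T^\iota\|_{\rm op})$$

is a submultiplicative norm. For $P\in\mathfrak M$ put $\|P\|=\|P\otimes1\|=\|1\otimes P\|$. Graded permutations of tensor factors are unitary, so $\|P\|$ is the larger of the operator norms of $P$ and of its supertranspose. On $\mathfrak M^J$ use the maximum over $a$.

These norms have the following properties.

1. $\|D\|\le1$, $\|\Gamma^{1/2}\|\le C$ and $\|L(\eta)\|\le C\|\eta\|$. The last two follow from Schur's test.
2. $\|L^\dagger(T)\|\le Ch\|T\|$. Indeed, a partial supertrace is a signed sum of $h$ compressions, and $\iota$ exchanges the two partial supertraces.
3. The off-diagonal part of each Gaussian supermatrix has norm at most $C\sqrt h$.
4. If $\sigma$ is block diagonal with numerical Hermitian blocks, then $\widetilde L(\sigma)=\widetilde L(\sigma)^\iota$ is self-adjoint. The Lie product formula then gives $\|e^{i\alpha\widetilde L(\sigma+\eta)}\|\le e^{C\alpha\|\eta\|}$ for all $\eta$ and all $\alpha\ge0$.

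By (9) and properties 1 and 2, each $S$-vertex costs one factor $h$, and each edge costs a constant. There are at most $k$ observable vertices. At such a vertex the value, or any entry of the gradient, is a signed sum of at most $Ch^C$ products of entries of the chains. Induction from the leaves gives

$$\|\mathcal A(T_1,\dots,T_K)\|\le C^Kh^{r+C}\prod_j\|T_j\|.\tag{11}$$

As in the second paper of [11], the volume does not enter this bound.

### Step 3. Summation

Multiply the expansion by $g^\nu$ and replace each $g^l$ by $s^l/l!$. The left side becomes $G(p,s)$. By Dirichlet's integral, the expectation of a term becomes

$$(-1)^rs^K\int_{\alpha_j\ge0,\ \sum\alpha_j\le1}\mathbb Ef_\alpha(s\sigma)\,d\alpha,\qquad f_\alpha(\sigma)=\mathcal A\Big(\big(\Gamma^{1/2}e^{i\alpha_j\widetilde L(\sigma^{v_j})}\Gamma^{1/2}\big)_{j\le K}\Big).$$

The simplex has volume $1/K!$. By convexity, $\mathbb E\exp(C|s|\sum_j\alpha_j\|\sigma^{v_j}\|)$ is bounded independently of the term. So (11) shows that the sum over terms converges locally uniformly in $s\in\mathbb C$. Comparing Taylor coefficients, the sum is $G(p,s)$.

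Now let $s^2\in i\mathbb R\setminus\{0\}$. Write all the bosonic blocks together as $\operatorname{diag}(Y,Y')=\sigma_0(\xi)$. Here $\xi$ is a standard Gaussian vector, and $\sigma_0$ is complex linear and takes real vectors to Hermitian blocks. Let $\sigma_1$ be the off-diagonal part. Then

$$s\sigma=\sigma_0(\Omega\xi)+s\sigma_1,$$

where $\Omega$ is diagonal with entries $s$ and $is$. Both have imaginary square.

Let $f(z)$ be the vacuum expectation of $f_\alpha(\sigma_0(z)+s\sigma_1)$. Properties 3 and 4 and (11) give

$$|f(x+iy)|\le C^Kh^{r+C}e^{C|s|\sqrt h}\,e^{\varphi(y)},\qquad \varphi(y)=C\sum_j\alpha_j\|\sigma_0^{v_j}(y)\|.$$

Each copy consists of at most $2|J|$ GUE matrices of size at most $h$. By (2) and a union bound,

$$\mathbb E\varphi\big((\operatorname{Im}\Omega)\xi\big)\le C|s|\sqrt{h+\log(2+|J|)}.$$

Lemma 2 now yields

$$|G(p,s)|\le h^Ce^{C|s|\sqrt{h+\log(2+|J|)}}\sum_{K\ge1}\frac{(C|s|\sqrt h)^K}{K!},$$

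which proves (5).

For (6), take $m=N$, $n=0$ and $D=1$. For real $s$ the exponentials are unitary, so (11) alone gives the bound. ∎

## 5. Proof of Proposition 1

Fix $s$ with $s^2\in i\mathbb R$ and $|s|$ large, and consider the polynomial $g(N)=G^\rho(N,s)$. Let $j$ be an integer with $\log\langle s\rangle\le j\le\langle s\rangle$. For $m\in\mathbb Z$, $0\le l\le j$ and $t,t'\in[0,1]^l$, put

$$p_\ell=m+\sum_{i=1}^l\big(t_i^\ell-(t_i')^\ell\big).$$

These weights have the form required in Proposition 5 with $h=|m|+2j$: use $|m|$ further variables equal to $1$, and pad with zeros.

Apply (5) to the model with interactions $J_\rho$, for which $\log(2+|J_\rho|)\le C\log\langle s\rangle$. Together with (4) this gives

$$|G^\rho(p,s)|\le\exp\big(C\langle s\rangle\sqrt{|m|+j}\big).\tag{12}$$

The chain rule and $\int_0^1\ell t^{\ell-1}dt=1$ give the identity

$$g^{(l)}(m)=\int_{[0,1]^l}\partial_{t_1}\cdots\partial_{t_l}G^\rho(p,s)\Big|_{t'=t}\,dt.\tag{13}$$

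Indeed, at $t'=t$ all the weights equal $m$, and each integrated derivative acts as $\sum_\ell\partial/\partial p_\ell$.

In each $t_i$, the polynomial $G^\rho(p,s)$ has degree at most $4\rho+2\nu$. Markov's inequality says that $\sup|P'|\le2(\deg P)^2\sup|P|$ on $[0,1]$. So the derivatives in (13) cost at most

$$\big(2(4\rho+2\nu)^2\big)^j\le e^{Cj\log\langle s\rangle}\le e^{C\langle s\rangle\sqrt j}.$$

With (12) we obtain $|g^{(l)}(m)|\le e^{a\sqrt{|m|+j}}$, where $a=C_2\langle s\rangle$ and $C_2$ does not depend on $j$.

Choose $j=\lceil(6a)^{2/3}\rceil$, which lies in the allowed range for large $|s|$. Lemma 3 and (4) give

$$|G(N,s)|\le C\exp\big(C\langle s\rangle\sqrt{|N|}+C|s|^{4/3}\big),\qquad N\in\mathbb C,\quad s^2\in i\mathbb R.\tag{14}$$

For bounded $s$ this estimate follows from (3).

Integrating (6) and (14) $\nu+4$ times proves parts (2) and (3) of Proposition 1 for $|s|\ge1$. For $|s|\le1$ they follow from part (1).

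It remains to treat $k=0$. Let $P^a_v$ and $G^a$ belong to the single observable $\frac12\operatorname{tr}Q_a^2$. Differentiating $\log Z$ in $\hbar$ gives

$$P_v=-\frac1{v|\Lambda|}\sum_aP^a_{v-1},\qquad G(N,s)=-\frac2{|\Lambda|}\sum_a\int_0^sG^a(N,s')\frac{ds'}{s'}.$$

We have $|J|\le q|\Lambda|$, and (3) with the Schwarz lemma controls the part $|s'|\le1$. So (1), (6) and (14) hold for the free energy too, and the proposition follows as before. ∎

## 6. Proof of Theorem A

Write $w=1/\hbar=x^2$.

### 6.1 The integral at integer N

For integers $N\ge1$ and $0<\lambda<\lambda_0$ we claim that

$$\Phi_N(\lambda)=x\int_0^\infty e^{-xs}H(N,s)\,ds.\tag{15}$$

In the proof of (15), the constants in Gevrey estimates may depend on $N$ and $\Lambda$.

By Proposition 1(2), the right side is holomorphic for $\operatorname{Re}x>C\sqrt N$. By (1), the coefficient of $s^{2j}$ in $H$ is at most $C'^{\,j+1}/j!$. Hence for $s>0$ the Taylor remainder of order $2n$ is at most $C^{n+1}e^{Cs}s^{2n}/n!$. To check this, sum the tail when $2C's^2\le n$; otherwise bound $H$ and its Taylor polynomial separately. Integrating shows that the right side has the Gevrey expansion $\sum_vP_v(N)\hbar^{v+\beta}$ in $|\arg\hbar|<3\pi/4$.

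On the left, rotate $X\mapsto e^{-i(\arg\hbar)/4}X$. Taylor's formula for $e^{-\hbar V}$ gives Gevrey expansions of $Z$ and of the unnormalised moments in the same sector. Gevrey expansions are preserved by analytic operations, so $\hbar^\beta\kappa$ has the same Gevrey expansion.

Watson's theorem gives (15) for large $x$. Both sides are real analytic for $x>C\sqrt N$, so (15) holds in that whole range.

### 6.2 Continuation of the Borel transform

For $\delta<\arg\zeta<\pi-\delta$, $0<s_0\le\infty$, and a standard real Gaussian $\xi$, define

$$B_{s_0}(\lambda,\zeta)=\frac1{\sqrt{\pi\zeta}}\int_0^{s_0e^{i\pi/4}}e^{-s^2/4\zeta}\;\mathbb E\,H\Big(\lambda\Big(\frac s{2\zeta}+\frac{i\xi}{\sqrt{2\zeta}}\Big)^2,\,s\Big)\,ds.\tag{16}$$

On the contour, $\operatorname{Re}(s^2/\zeta)\ge|s|^2\sin\delta/|\zeta|$. The first argument $N$ of $H$ satisfies

$$|s|\sqrt{|N|}\le\sqrt{|\lambda|}\,\big(|s|^2/|\zeta|+\xi^2\big).$$

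For small $\lambda_0$, Proposition 1(3) therefore bounds the integrand by

$$C\exp\big(-c|s|^2/|\zeta|+C|s|^{4/3}\big).$$

It follows that $B_\infty$ is holomorphic, that $|B_\infty|\le Ce^{C|\zeta|^2}$, and that

$$|B_\infty-B_{s_0}|\le Ce^{-cs_0^{4/3}}\qquad\text{for }|\zeta|\le cs_0^{2/3}.\tag{17}$$

We now identify $B_\infty$ with $B$. Let $\zeta$ be small and on the positive imaginary axis, and let $\xi'$ be an independent copy of $\xi$. Since $H$ is even in $s$, formula (16) reads

$$B_\infty(\lambda,\zeta)=\mathbb E\,H\Big(\frac{\lambda(\xi'+i\xi)^2}{2\zeta},\ \sqrt{2\zeta}\,\xi'\Big).$$

By Proposition 1(1) we may integrate monomial by monomial, with absolute convergence.

The function $\mathbb E_\xi(\xi'+i\xi)^{2f}$ is the monic Hermite polynomial of degree $2f$ in $\xi'$. Gaussian integration by parts gives

$$\mathbb E\big[(\xi'+i\xi)^{2f}(\xi')^{2j}\big]=\frac{(2j)!}{2^{j-f}(j-f)!}.$$

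So the monomial $N^fs^{2j}/(2j)!$ of $H$ is sent to $\lambda^f\zeta^{j-f}/(j-f)!$. With $j=v+\beta$ we have $j-f=k+2\gamma$, and the result is the series $B$.

Thus $B$ converges in a polydisc and $B_\infty$ continues it. The symmetry $B(\lambda,-\zeta)=(-1)^kB(\lambda,\zeta)$ covers the lower sector. This proves (a).

### 6.3 Reconstruction

Take $\theta>0$; for $\theta<0$ use the ray $e^{-i\pi/4}$ instead. Put $s_0=\varepsilon\hbar^{-3/2}$, with $\varepsilon$ a small constant. For a complex variable $w=x^2$, define

$$\Psi(w)=x\int_0^{s_0e^{i\pi/4}}e^{-xs}H(\lambda x^2,s)\,ds .$$

*Comparison with the matrix integral.* For integer $N\ge1$, apply the Phragmén–Lindelöf principle to $H(N,s)\exp(-Cs\sqrt N-Cs^{4/3})$ in the sector $0\le\arg s\le\pi/4$. The function has order at most $2$, and Proposition 1 bounds it on both edges. So the estimate of Proposition 1(3) holds throughout the sector.

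Cut (15) at $s_0$, and deform $[0,s_0]$ into $[0,s_0e^{i\pi/4}]$ followed by a circular arc. At $x=\hbar^{-1/2}$ we have $\sqrt N=\sqrt\lambda\,x$ and $s_0^{4/3}=\varepsilon^{1/3}xs_0$. For small $\lambda_0$ and $\varepsilon$, the tail and the arc are both $O(e^{-cxs_0})$. Hence

$$|\Phi_N(\lambda)-\Psi(1/\hbar)|\le Ce^{-c\varepsilon/\hbar^2}.\tag{18}$$

*Comparison with the Borel integral.* By Proposition 1(3), $|\Psi|\le C$ in the region

$$|w|\ge w_0:=C_3s_0^{2/3},\qquad |\arg w+\theta|\le\tfrac\pi2+\tfrac\delta2,$$

because there $\operatorname{Re}(xs)\ge|x||s|\sin(\delta/4)$. For $\arg\zeta=\theta$, form the inverse Laplace transform along the boundary of this region:

$$\frac1{2\pi i}\int e^{\zeta w}\Psi(w)\frac{dw}w=\frac1{\pi i}\int_0^{s_0e^{i\pi/4}}ds\int e^{\zeta x^2-xs}H(\lambda x^2,s)\,dx.$$

The function $H(\lambda x^2,s)$ is entire of exponential type in $x$. We may therefore move the inner contour to the line $x=s/(2\zeta)+i\xi/\sqrt{2\zeta}$, $\xi\in\mathbb R$. The result is exactly $B_{s_0}(\lambda,\zeta)$.

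Taking the circular part of the $w$-contour at radius $\max(w_0,1/|\zeta|)$ gives $|B_{s_0}|\le Ce^{w_0|\zeta|}$. Choose $\varepsilon$ so small that $w_0\le\sin\delta/(2\hbar)$. Cauchy's formula then gives

$$\Psi(1/\hbar)=\frac1\hbar\int_0^{\infty e^{i\theta}}e^{-\zeta/\hbar}B_{s_0}(\lambda,\zeta)\,d\zeta .$$

Since $\cos\theta\ge\sin\delta$, the part $|\zeta|>R$ is $O(e^{-cR/\hbar})$. On $|\zeta|\le R\le c/\hbar$, estimate (17) lets us replace $B_{s_0}$ by $B$ at a cost $O(e^{-c/\hbar^2})$. Together with (18), this proves (b). ∎

### 6.4 Infinite volume

Let $\Lambda$ increase to $\mathbb Z^d$ through cubes, with $\Gamma$ and the $A^a$ restrictions of translation-invariant data. Each $P_v$ converges, by the summable tree bound of §2. Proposition 1, formulas (15) and (16), and dominated convergence show that $H$, $\Phi_N$ and $B$ converge. The constants in Theorem A are uniform, so the theorem holds for the limits.

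## 7. Proof of Theorem B

### 7.1 A class of functions

Let $S_\pm=\{0<|\hbar|<\varepsilon,\ |\arg\hbar\mp\frac\pi2|<\pi-\delta\}$. Consider functions $f(N,\hbar)$ defined for integers $N\ge1$ and $\hbar>0$. Call $f$ *regular* if there is an integer $b\ge0$ with the following property. For every $\delta>0$ there are $\varepsilon>0$ and bounded holomorphic functions $f_\pm$ on $\{|\lambda|<\varepsilon\}\times S_\pm$ such that

- $f_+-f_-=O(e^{-\varepsilon/|\hbar|})$ on $S_+\cap S_-$, uniformly in $\lambda$;
- $f_\pm(N\hbar,\hbar)=\hbar^bf(N,\hbar)$ for integers $N\ge1$ and $0<N\hbar<\varepsilon$.

By the Ramis–Sibuya theorem, $f_\pm$ have a common Gevrey expansion in $\hbar$ with coefficients holomorphic in $\lambda$. The expansions of $f$ at fixed $N$ determine it, since a homogeneous polynomial vanishing on all the lines $\lambda=N\hbar$ is zero.

It suffices to prove that $\hbar^\beta\kappa$ is regular. Its expansion is then $\hbar^b\widehat\Phi$, we can divide by $\hbar^b$, and Watson's theorem gives Theorem B. This covers every $N\ge1$ because $\hbar\le\lambda_0$.

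Regular functions form an algebra containing $N$ and $\hbar^{\pm1}$. By Cauchy's estimates it is stable under $\vartheta=\hbar\partial_\hbar$, which acts on $f_\pm$ as $\lambda\partial_\lambda+\hbar\partial_\hbar-b$.

Suppose $f$ is regular and $f=O(\hbar)$ for each fixed $N$. Then for $a\ge0$ the function

$$(\vartheta+a)^{-1}f=\int_0^1f(N,\tau\hbar)\,\tau^{a-1}d\tau\tag{19}$$

is regular. Indeed, the expansion of $f_\pm$ has no terms of total degree at most $b$. So $f_\pm=O((|\lambda|+|\hbar|)^{b+1})$, and $\int_0^1f_\pm(\tau\lambda,\tau\hbar)\tau^{a-b-1}d\tau$ has the required properties.

### 7.2 Recurrence coefficients

After rescaling, the eigenvalues in Example 1 and the singular values in Example 2 have weight $|y|^\epsilon e^{-y^4/4-xy^2/2}$, where $x=\hbar^{-1/2}$ and $\epsilon=0$ or $1$ respectively. Let $h_j$ be the squared norms of the monic orthogonal polynomials for this weight on $\mathbb R$. Put $r_j=h_j/h_{j-1}$ and $r_0=0$. The classical Freud and Volterra equations [17] are

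$$r_j(x+r_{j-1}+r_j+r_{j+1})=\alpha_j:=j+\epsilon\mathbf 1_{j\text{ odd}},\qquad \partial_x\log h_j=-\tfrac12(r_j+r_{j+1}).\tag{20}$$

Take $n=N$ in Example 1 and $n=2N$ in Example 2. Then $(\alpha_n,\alpha_{n+1})$ is $(N,N+1)$ or $(2N,2N+2)$. As functions of $w=x^2$, the quantities $u_1=r_n/x$ and $u_2=r_{n+1}/x$ satisfy

$$\begin{aligned}4u_1'+u_1&=-u_1(u_1+2u_2)+(\alpha_n-2u_1)/w,\\ 4u_2'-u_2&=u_2(u_2+2u_1)-(\alpha_{n+1}+2u_2)/w.\end{aligned}\tag{21}$$

This form of Painlevé IV makes sense for complex $N$. We show that $u_1$ and $u_2$ are regular.

*Construction.* Let $\mathcal C=\{|\arg w-\frac\pi2|\le\frac\delta2\}$. Let $\Omega^+$ be the complement of $\mathcal C-iR$, and let $\Omega^-=-\Omega^+$. On both sets $|w|\ge R\sin(\delta/2)$.

If $w\in\Omega^\pm$, the two boundary rays of $w\mp\mathcal C$ stay in $\Omega^\pm$. Along one of them the real part tends to $-\infty$, and along the other to $+\infty$. Write $g_1,g_2$ for the right sides of (21). Integrating along these rays, a bounded function solves (21) exactly when

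$$u_1(w)=\frac14\int_{-\infty}^we^{(w'-w)/4}g_1\,dw',\qquad u_2(w)=-\frac14\int_w^{+\infty}e^{(w-w')/4}g_2\,dw'.$$

Take $\eta$ small and $R\ge C(1+|N|)$. These equations then define a contraction of the ball of radius $\eta$ in the bounded holomorphic functions on $\Omega^\pm$. The fixed points $u^\pm$ are holomorphic in $N$, and by uniqueness they are consistent as $R$ varies.

Substituting $N=\lambda/\hbar$ and $w=1/\hbar$ gives bounded holomorphic functions on $\{|\lambda|<\varepsilon\}\times S_\pm$ for small $\varepsilon$.

*The difference.* Take $R=C(1+|N|)$. A radial ray with $|\cos\arg w|\ge\sin\delta$ lies in $\Omega^+\cap\Omega^-$ once $|w|\ge CR$. On it, $\Delta=u^+-u^-$ is a bounded solution of

$$4\Delta'=\big(\operatorname{diag}(-1,1)+O(\eta)\big)\Delta .$$

One component of $\Delta$ is expanding along the ray and the other is contracting. If the expanding component ever exceeded the other in modulus, it would continue to do so and would grow exponentially. So it never does, and $|\Delta|\le Ce^{-c(|w|-CR)}$. Since $|N|=|\lambda||w|$, this is $O(e^{-c|w|/2})$ for small $\lambda$.

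*Integer N.* Rotating the contour continues the moments of $|y|^\epsilon e^{-y^2/2-\hbar y^4/4}$ to $|\arg\hbar|<3\pi/2$. They tend to the Gaussian moments as $\hbar\to0$ in closed subsectors. So the true $u_1,u_2$ are holomorphic and $O(1/|w|)$ on $\Omega^\pm$ when $R$ is large enough, depending on $N$.

By uniqueness they equal $u^\pm$ there. Real analyticity extends the equality to all real $w>N/\varepsilon$. Thus $u_1$ and $u_2$ are regular.

### 7.3 Free energy and cumulants

Let $\mathfrak d=N^2$ in Example 1 and $\mathfrak d=2N^2$ in Example 2. Up to a factor independent of $x$, we have $Z=x^{\mathfrak d/2}\widetilde Z$, where $\widetilde Z$ is $\prod_{j<N}h_j$ or $\prod_{j<N}h_{2j}$ respectively. By (20), the sums for the second derivative telescope:

$$4\partial_x^2\log\widetilde Z=\begin{cases}r_n(r_{n-1}+r_{n+1})=\alpha_n-wu_1(1+u_1)&\text{in Example 1},\\ r_{n-1}r_n=\alpha_n-wu_1(1+u_1+u_2)&\text{in Example 2}.\end{cases}$$

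Hence $x^2\partial_x^2\log Z=2\vartheta(2\vartheta+1)\log Z$ is regular. At fixed $N$, $\log Z$ is smooth on $\hbar\ge0$ and vanishes at $0$. Two applications of (19) show that $\log Z$ is regular.

In Example 2 put $T_j=\operatorname{tr}(M^*M)^j$, with $T_0=N$. The cumulants of $T_1$ are $x^l(-2\partial_x)^l\log\widetilde Z$, so they are regular, and so are its moments. For any polynomial $F$ in $T_1,T_2,\dots$ and any $j\ge0$, integration by parts in the squared singular values gives

$$\tfrac12\,\mathbb E\big[(T_{j+1}+\hbar T_{j+2})F\big]=\mathbb E\Big[\sum_{l=0}^jT_lT_{j-l}\,F+\sum_{l\ge1}l\,T_{l+j}\frac{\partial F}{\partial T_l}\Big].$$

Give $T_l$ degree $l$. This identity expresses any moment containing a factor $T_{j+2}$ through moments of lower degree, with coefficients in $\mathbb C[N,\hbar^{-1}]$. By induction all moments are regular, and hence so are all cumulants. ∎
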